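\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\TT}{\mathsf{TT}^2_2}
\newcommand{\ER}{\mathsf{ER}^2}
\newcommand{\GST}{\mathsf{GST}_1}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\Sub}{\Sigma^0_2\text{-}\mathsf{Subset}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Erd\H{o}s--Rado theorem and weak K\"onig's lemma}
\author{Claude}
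\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Rado theorem ($\ER$) says that every $2$-coloring of pairs of rationals has an infinite homogeneous set of color $0$ or a homogeneous set of color $1$ ordered like the rationals. It is known to lie strictly between Ramsey's theorem for pairs and $\ACA$. We settle its relation to weak K\"onig's lemma: $\ER$ does not imply $\WKL$, or even $\WWKL$. We also show that $\ER$ is incomparable over $\WKL$ with the Ginsburg--Sands theorem for $T_1$ spaces, and that its computable instances have low$_2$ solutions. The proof that $\ER$ does not imply the Ginsburg--Sands theorem transfers an idea from the analysis of that theorem by Benham, DeLapo, Dzhafarov, Solomon, and Villano. The main proofs use a notion of forcing in which auxiliary colorings, obtained by compactness, are kept as constraints on the generic set.
\end{abstract}

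\maketitle

\section{Introduction}

In 1952, Erd\H{o}s and Rado found the following substitute for Ramsey's theorem on the rationals. Here $\eta$ is the order type of $\Q$, and a set is \emph{$i$-homogeneous} if all its pairs have color $i$.

\begin{theorem}[Erd\H{o}s and Rado \cite{ER}, Theorem 4]\label{thm:ER}
Every $f:[\Q]^2\to 2$ has an infinite $0$-homogeneous set or a $1$-homogeneous set of order type $\eta$.
\end{theorem}

\noindent The asymmetry is necessary: comparing the order of $\Q$ with an enumeration of $\Q$ gives a coloring with no homogeneous set of type $\eta$. We write $\ER$ for the theorem, and call a set of either kind a \emph{solution} to $f$.

Our subject is the strength of $\ER$ in reverse mathematics, for which see \cite{DM}. Implications are over $\RCA$. We write $\RT$ for Ramsey's theorem for pairs, $\TT$ for the tree theorem for pairs, and $\COH$ for the cohesive principle. The system $\WWKL$ restricts weak K\"onig's lemma to trees of positive measure.

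Frittaion and Patey \cite{FP} raised the problem of locating $\ER$, and showed that $\ACA\to\ER\to\RT$. Neither implication reverses. Dzhafarov and Patey \cite[Section 5]{DP} proved that $\WKL+\RT$ does not imply $\ER$, and Angl\`es d'Auriac et al.\ \cite[Theorem 5.50]{ACDMP} proved that $\ER$ admits cone avoidance. (The latter also report related work of Chong et al., which we have not seen.)

This leaves one comparison with the main subsystems: does $\ER$ imply $\WKL$? For $\RT$ the same question stood for many years, until Liu \cite{Liu1,Liu2} showed that $\RT$ implies neither $\WKL$ nor $\WWKL$. Chong, Li, Liu, and Yang \cite{CLLY} extended this to $\TT$. We know of no answer for $\ER$ in the literature, and our first theorem provides one.

We state it together with another principle from the interval between $\RT$ and $\ACA$. Benham et al.\ \cite{BDDSV} studied $\GST$, the statement that every infinite countable second-countable $T_1$ space has an infinite subspace that is discrete or has the cofinite topology. They proved that it is equivalent to $\COH+\Sub$, where $\Sub$ asserts that every $\Sigma^0_2$-definable set or its complement has an infinite subset.

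\begin{theorem}\label{thm:A}
There is an $\omega$-model of $\RCA+\ER+\TT+\GST$ in which $\WWKL$ fails. In particular, $\ER$ does not imply $\WKL$.
\end{theorem}

Benham et al.\ also proved that $\RT$ does not imply $\GST$. The first part of our second theorem strengthens this.

\begin{theorem}\label{thm:B}\
\begin{enumerate}
\item There is an $\omega$-model of $\WKL+\ER$ in which $\GST$ fails.
\item There is an $\omega$-model of $\WKL+\GST$ in which $\ER$ fails.
\end{enumerate}
\end{theorem}

\noindent Part (2) is a modest extension of the theorem of Dzhafarov and Patey, for which we give a short direct proof. The proof of part (1) also produces low$_2$ solutions (Corollary \ref{cor:low}).

Two ideas guide the arguments. The first is to hand the noneffective part of an asymmetric theorem to a pigeonhole principle, whose weakness does not depend on the complexity of its instances. We use this for Theorem \ref{thm:A}. The second, from \cite{BDDSV}, is to preserve two hyperimmunities, one relative to the solution and one relative to its jump. The upper one survives as long as a suitable oracle can search through the possible steps of the construction. We use this for Theorem \ref{thm:B}(1), in the streamlined form due to Le Hou\'erou, Levy Patey, and Mimouni \cite{LPM}. In \cite{BDDSV}, both ideas are applied through a decomposition into $\COH$ and a subset principle. We have no such decomposition of $\ER$, and the forcing of Section \ref{sec:forcing} takes its place.

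\section{A proof of the Erd\H{o}s--Rado theorem}

We recall the classical argument, as presented in \cite{FP}, because our constructions follow its outline.

\begin{proof}[Proof of Theorem \ref{thm:ER}]
Suppose every somewhere dense set $X$ has a member $x$ such that $\{y\in X: f(x,y)=0\}$ is somewhere dense. Starting from $\Q$, pass repeatedly from $X$ to such a subset. The chosen points form an infinite $0$-homogeneous set.

Otherwise, some $X$ is dense in an interval $I$, and $\{y\in X:f(x,y)=0\}$ is nowhere dense for every $x\in X$. Finitely many nowhere dense sets cannot cover the part of $X$ in a subinterval of $I$. So we can visit the rational subintervals of $I$ in turn, choosing in each a new point of $X$ joined in color $1$ to all the earlier ones.
\end{proof}

The argument has three parts:
\begin{enumerate}
\item an attempt to build a $0$-homogeneous set;
\item a notion of smallness extracted from the failure of this attempt;
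\item a construction in color $1$ that avoids small sets.
\end{enumerate}
In a forcing construction, part (1) can fail because no \emph{finite set} from some family $\cD$ can be added. Part (2) then yields only that the earlier points joined in color $0$ to a whole reservoir include no member of $\cD$.

For part (3), we will quantify over all colorings that are small in this sense. Such uses of compactness go back to Seetapun \cite{SS} and, for colorings of pairs, to Wang \cite{Wang}. A negative answer produces a new coloring, and normally one solves it to get a new reservoir. Here that would be circular, since the new coloring is as hard as the original. We instead require the generic set to respect the new coloring too. This is possible because finite unions of small sets are small.

\section{Background and forcing notions}\label{sec:forcing}

\subsection{Notation}

Computable orders of type $\eta$ are computably isomorphic, so we may choose our copy. We take $\Q=2^{<\omega}$, where $\sigma$ stands for the midpoint $r(\sigma)$ of the dyadic subinterval of $[0,1]$ that it names, and $<_\Q$ is the order of these midpoints. We also identify strings with natural numbers, listing them by length and then lexicographically. The symbol $<$ refers to this second order, and $F<X$ means that $x<y$ for all $x\in F$ and $y\in X$.

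The \emph{cone} $[\sigma]$ is the set of strings extending $\sigma$, including $\sigma$. The \emph{gaps} of a finite set $F$ are the $|F|+1$ maximal $<_\Q$-convex subsets of $\Q\setminus F$. Cones are convex, so if $\sigma$ is longer than every member of $F$, then $[\sigma]$ lies in one gap of $F$. An \emph{$\eta$-set} is a subset of $\Q$ of order type $\eta$. If $Y$ is disjoint from $F$, then $F\cup Y$ is an $\eta$-set exactly when $Y\cap J$ is an $\eta$-set for every gap $J$ of $F$.

An \emph{event} is a family $\cS$ of finite sets such that $F\cup E\in\cS$ whenever $F\in\cS$, $E$ is finite, and $F<E$. An infinite set \emph{enters} $\cS$ if one of its finite initial segments is in $\cS$. A computation $\Phi^{Z\oplus F}(n)$ with $F$ finite counts as convergent only if it queries $F$ at no number above $\max F$. Thus convergence to a value of a specified kind is an event.

For a family $\cD$ of finite sets, a set is \emph{$\cD$-free} if none of its subsets is in $\cD$. By compactness, a set has the form $A_1\cup\dots\cup A_k$, with each $A_i$ being $\cD_i$-free, if and only if all its finite subsets do. So if the $\cD_i$ are $Z$-c.e., the sets of this form make up a $\Pi^0_1(Z)$ class, uniformly.

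We write $W\gg Z$ if $W$ has PA degree over $Z$. A function $\mu$ is \emph{$Z$-hyperimmune} if every total $Z$-computable $h$ has $h(n)<\mu(n)$ for some $n$.

\subsection{Conditions}

Fix $f:[\Q]^2\to 2$ and a class of infinite sets called \emph{large}. We specify this class, and further restrict the conditions, in each application. For infinite $X$, put
\[
N(X)=\{x<\min X: f(x,q)=0\text{ for all }q\in X\}.
\]

\begin{definition}
A \emph{$0$-condition} is a pair $(F,X)$ such that $F$ is finite, $X$ is large, $F<X$, and $F\cup\{q\}$ is $0$-homogeneous for every $q\in X$. It is \emph{extended} by $(F',X')$ if $F\subseteq F'\subseteq F\cup X$ and $X'\subseteq X$. It \emph{excludes} an event $\cS$ if there is no finite $E\subseteq X$ such that $F\cup E$ is $0$-homogeneous and in $\cS$.
\end{definition}

A \emph{system} is a sequence $B=(B_p)_{p\in\Q}$ of subsets of $\Q$. A set $H$ is \emph{$B$-homogeneous} if $f(x,p)=1$ and $x\notin B_p$ for all $x<p$ in $H$.

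\begin{definition}\
\begin{enumerate}
\item A \emph{$1$-condition} is a triple $(F,Y,B)$ such that $F$ is finite, $F<Y$, the set $Y\cap J$ is large for every gap $J$ of $F$, and $B$ is a system for which $F\cup\{q\}$ is $B$-homogeneous for every $q\in Y$.
\item It is \emph{extended} by $(F',Y',B')$ if $F\subseteq F'\subseteq F\cup Y$, $Y'\subseteq Y$, and $B_p\subseteq B'_p$ for all $p$.
\item A finite $E\subseteq Y$ is \emph{admissible} if every gap of $F\cup E$ contains a cone $[p]$ such that $p\in Y$, $E<\{p\}$, and $F\cup E\cup\{p\}$ is $B$-homogeneous.
\item The condition \emph{excludes} $\cS$ if no admissible $E$ has $F\cup E\in\cS$.
\end{enumerate}
\end{definition}

In both cases the first coordinate is the \emph{stem} and the second is the \emph{reservoir}. Having a stem in $\cS$ and excluding $\cS$ are both inherited by extensions. For exclusion by $1$-conditions, note that if $E'$ is admissible for an extension with stem $F'$, then $(F'\setminus F)\cup E'$ is admissible for the original condition.

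A descending sequence of $0$-conditions is \emph{full} if the union $G$ of its stems is infinite. A descending sequence of $1$-conditions is \emph{full} if this union $G$ meets every gap of every stem.

\begin{lemma}\label{lem:truth}
The set $G$ obtained from a full sequence is a solution to $f$. It enters every event that contains one of the stems, and no event that one of the conditions excludes.
\end{lemma}

\begin{proof}
Every stem is an initial segment of $G$, and the case of $0$-conditions follows at once. For $1$-conditions, fullness makes $G$ an $\eta$-set. If $(F,Y,B)$ is in the sequence, then $G$ is $B$-homogeneous and $G\setminus F\subseteq Y$. Let $E\subseteq G\setminus F$ be finite. Each gap of $F\cup E$ contains infinitely many members of $G$, and so contains one that is longer than every member of $F\cup E$. These show that $E$ is admissible.
\end{proof}

\subsection{Two ways to extend}

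Fix a $1$-condition $(F,Y,B)$. Given a system $C$ and a set $T\subseteq\Q$, call a finite $E\subseteq Y$ \emph{$(C,T)$-supported} if every gap of $F\cup E$ contains a cone $[p]$ with $p\in T$ and $E\cap C_p=\emptyset$. Here $p$ need not come after $E$.

\begin{lemma}\label{lem:extend}\
\begin{enumerate}
\item Let $E\subseteq Y$ be finite and $B$-homogeneous. Suppose every gap $J$ of $F\cup E$ contains a large $Y_J\subseteq Y$ such that $E<Y_J$, and such that $f(x,q)=1$ and $x\notin B_q$ for all $x\in E$ and $q\in Y_J$. Then $(F\cup E,\bigcup_J Y_J,B)$ is an extension of $(F,Y,B)$.
\item Let $C$ be a system, and suppose $Y\cap T\cap J$ is large for every gap $J$ of $F$. Put $B'_p=B_p\cup(C_p\cap Y)$. Then $(F,Y\cap T,B')$ is an extension of $(F,Y,B)$. Every set admissible for it is $B$-homogeneous, $C$-homogeneous, and $(C,T)$-supported.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), pairs whose smaller member is in $F$ are handled by the original condition, and the remaining pairs by the hypotheses. In (2), the set $F\cup\{q\}$ remains homogeneous because $F\cap Y=\emptyset$. If $E$ is admissible, then each witness $p$ is in $T$, and $E\cup\{p\}$ is a $B'$-homogeneous subset of $Y$ with maximum $p$. The last assertion follows.
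\end{proof}

\section{Separating $\WWKL$ from $\ER$}\label{sec:wwkl}

Fix a co-c.e.\ set $S\subseteq 2^{<\omega}$. A \emph{bounded enumeration} of $S$ is a function $g$ such that, for some $\ell$ and all $n$, the value $g(n)$ is a set of at most $\ell$ strings of length $n$ that meets $S$. Call $Z$ \emph{weak} if it computes no bounded enumeration of $S$. This invariant is due to Liu \cite{Liu2}. We prove that $\ER$ preserves it.

\begin{theorem}\label{thm:weak}
If $Z$ is weak, then every $Z$-computable $f:[\Q]^2\to 2$ has a solution $G$ such that $Z\oplus G$ is weak.
\end{theorem}

We use the following known facts. A \emph{subtree} means a set of strings isomorphic to $2^{<\omega}$ under the prefix order.

\begin{theorem}[Chong, Li, Liu, and Yang \cite{CLLY}]\label{thm:CLLY}
Let $Z$ be weak.
\begin{enumerate}
\item Every finite coloring of $2^{<\omega}$, whether or not it is $Z$-computable, has a monochromatic subtree $T$ such that $Z\oplus T$ is weak.
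\item Every $Z$-computable instance of $\TT$ has a solution $T$ such that $Z\oplus T$ is weak.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:pigeon}
Let $Z$ be weak, and let $X$ be a $Z$-computable $\eta$-set covered by finitely many arbitrary sets. Then one of them contains an $\eta$-set $Y\subseteq X$ such that $Z\oplus Y$ is weak.
\end{lemma}

\begin{proof}
Since $Z$ computes an order isomorphism between $X$ and $\Q$, we may assume $X=\Q$. Take $T$ from Theorem \ref{thm:CLLY}(1). It computes a map $h:2^{<\omega}\to T$ such that $h(\sigma0)<_\Q h(\sigma1)$ are incomparable extensions of $h(\sigma)$. Then $Y=\{h(\sigma01):\sigma\in\{00,11\}^*\}$ is a $T$-computable $\eta$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $K$ be prefix-free Kolmogorov complexity, and put $S=\{\sigma:K(\sigma)\geq|\sigma|-1\}$. This set is co-c.e. The strings of length $n$ listed by a computable bounded enumeration would have complexity $O(\log n)$, so $\emptyset$ is weak. The sequences all of whose prefixes are in $S$ form a $\Pi^0_1$ class of positive measure, and none of them is weak.

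Build a chain $\emptyset=Z_0\leq_T Z_1\leq_T\cdots$ of weak sets so that every instance of $\ER$, $\TT$, or $\Sub$ relative to some $Z_i$ has a solution computable from some $Z_j$. The three kinds of steps are provided by Theorem \ref{thm:weak}, Theorem \ref{thm:CLLY}(2), and Lemma \ref{lem:pigeon}. The Turing ideal generated by the chain satisfies $\COH$, since $\ER$ implies $\RT$, and hence it satisfies $\GST$. All its members are weak, so it does not satisfy $\WWKL$.
\end{proof}

We turn to Theorem \ref{thm:weak}. Fix $Z$ and $f$. In this section the large sets are the $\eta$-sets, and we use only conditions whose reservoir $X$ has $Z\oplus X$ weak. A \emph{test} is a Turing functional $\Phi$ together with a bound $\ell$ such that, on every oracle, each convergent $\Phi(n)$ is a set of at most $\ell$ strings of length $n$. Every bounded enumeration computable from an oracle is computed by a test.

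\subsection{The $0$ side}

\begin{lemma}\label{lem:fail}
Suppose there is no infinite $0$-homogeneous $G$ with $Z\oplus G$ weak. Then there are an $\eta$-set $X_0$ with $Z\oplus X_0$ weak, and a $(Z\oplus X_0)$-c.e.\ family $\cD$ of finite sets, such that for every $\eta$-set $X\subseteq X_0$ with $Z\oplus X$ weak:
\begin{enumerate}
\item $X$ is not $\cD$-free;
\item $N(X)$ is $\cD$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $(F,X)$ \emph{defeats} a test $\Phi$ if, for some $n$, either $\Phi^{Z\oplus F}(n)$ converges to a set disjoint from $S$, or $(F,X)$ excludes convergence of $\Phi$ at $n$. By Lemma \ref{lem:truth} and the hypothesis, some $0$-condition $(F_0,X_0)$ either has no extension with a larger stem, or has no extension defeating a certain test $\Phi$.

In the first case, let $\cD$ consist of the singletons from $X_0$. In the second, let $\cD$ consist of the finite $E\subseteq X_0$ such that $F_0\cup E$ is $0$-homogeneous and some $\Phi^{Z\oplus(F_0\cup E)}(n)$ converges to a set disjoint from $S$. This family is $(Z\oplus X_0)$-c.e.\ because $S$ is co-c.e.

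If some $E\in\cD$ were contained in $N(X)$, then $(F_0\cup E,X)$ would be an extension of the forbidden kind. This proves (2). Part (1) is clear in the first case. In the second case, $(F_0,X)$ does not defeat $\Phi$. So for each $n$, the oracle $Z\oplus X$ can find a finite $E_n\subseteq X$ such that $F_0\cup E_n$ is $0$-homogeneous and $\Phi^{Z\oplus(F_0\cup E_n)}(n)$ converges. The outputs do not form a bounded enumeration of $S$, so some $E_n$ is in $\cD$.
\end{proof}

\subsection{The $1$ side}

We may assume the hypothesis of Lemma \ref{lem:fail}. Fix $X_0$ and $\cD$, and replace $Z$ by $Z\oplus X_0$. A set is \emph{$k$-small} if it is a union of $k$ many $\cD$-free sets, and a system is \emph{$k$-small} if all its terms are. The empty set is $\cD$-free by Lemma \ref{lem:fail}(2).

We use the $1$-conditions $(F,Y,B)$ such that $Y\subseteq X_0$, the set $Z\oplus Y$ is weak, and $B$ is $k$-small for some $k$. There is no restriction on the complexity of $B$. One such condition has empty stem, reservoir $X_0$, and all $B_p$ empty.

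Fix a condition $c=(F,Y,B)$ and a $k$ such that $B$ is $k$-small. Say that $c$ \emph{accepts} an event $\cS$ if, for every $(2k+1)$-small system $C$, there is a $C$-homogeneous, $(C,Y)$-supported set $E$ with $F\cup E\in\cS$.

\begin{lemma}\label{lem:accept}\
\begin{enumerate}
\item For $Z$-c.e.\ events $\cS$, acceptance is $\Sigma^0_1(Z\oplus Y)$, uniformly in $\cS$.
\item If $c$ accepts $\cS$, then some extension of $c$ has its stem in $\cS$.
\item If $c$ accepts none of $\cS_1,\dots,\cS_j$, then some extension excludes them all.
\item For each gap $J$ of $F$, the condition $c$ accepts the event of meeting $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(2k+1)$-small systems form a $\Pi^0_1(Z)$ class, and the existence of $E$ is an open property of $C$, effectively so in (1). Thus (1) follows by compactness.

For (2), compactness gives an $m$ above $F$ such that $E$ and its supporting points $p$ can always be taken below $m$. For $p\in Y$ with $p<m$, let $I_p$ be the gap of $(F\cup Y)\cap[0,m)$ immediately to the right of $p$. Since $F\cup Y$ is an $\eta$-set, so is $Y\cap I_p$, and its members are at least $m$. Apply Lemma \ref{lem:pigeon} once for each such $p$, joining each result to the oracle. We obtain $\eta$-sets $Y_p\subseteq Y\cap I_p$ such that $Z\oplus Y\oplus\bigoplus_pY_p$ is weak and the two sets
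\[
\{x<m:f(x,q)=0\}\qquad\text{and}\qquad B_q\cap[0,m)
\]
do not depend on $q\in Y_p$. Let $D_p$ be their union. The first set is contained in $N(Y_p)$, so it is $\cD$-free, and $D_p$ is $(k+1)$-small.

Put $C_p=B_p\cup D_p$ for these $p$, and $C_p=B_p$ for all others. Acceptance gives a set $E\subseteq[0,m)$ for this system. It is $B$-homogeneous because it is $C$-homogeneous. If $p$ supports a gap $J$ of $F\cup E$, then $Y_p\subseteq I_p\subseteq J$ and $E\cap D_p=\emptyset$. So Lemma \ref{lem:extend}(1) applies with $Y_J=Y_p$.

For (3), choose for each $\cS_i$ a system witnessing nonacceptance, and let $C$ be their termwise union. Apply Lemma \ref{lem:extend}(2) with $T=Y$. The new system is $(k+j(2k+1))$-small. An admissible set is homogeneous and supported for each of the chosen systems, so the extension excludes every $\cS_i$.

For (4), let $C$ be given and fix $a<_\Q b$ in $Y\cap J$. In each gap of $F\cup\{a,b\}$, choose a point $p\in Y$ whose cone lies in that gap. The members of $Y$ strictly between $a$ and $b$ form an $\eta$-set. By Lemmas \ref{lem:pigeon} and \ref{lem:fail}(1), finitely many $\cD$-free sets cannot cover it. So it has a member $x$ outside $C_p$ for all the chosen $p$, and $E=\{x\}$ is as required.
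\end{proof}

\subsection{Proving Theorem \ref{thm:weak}}

The following case analysis is of the kind introduced in \cite{Liu2}. Let $c=(F,Y,B)$ be a condition and $\Phi$ a test with bound $\ell$. For $V\subseteq 2^n$, let $\cS_{n,V}$ be the event consisting of those $F'$ for which $\Phi^{Z\oplus F'}(n)$ converges to a set disjoint from $V$. Let $\mathcal V_n$ be the collection of $V\subseteq 2^n$ such that $c$ does not accept $\cS_{n,V}$.

If $S\cap 2^n\notin\mathcal V_n$ for some $n$, then Lemma \ref{lem:accept}(2) gives an extension whose stem makes $\Phi(n)$ miss $S$. So suppose $S\cap 2^n\in\mathcal V_n$ for all $n$. By Lemma \ref{lem:accept}(1), it is a $\Sigma^0_1(Z\oplus Y)$ property of $A\subseteq 2^n$ that $A$ meets every member of $\mathcal V_n$. If every $n$ had such an $A$ of size at most $\ell$, then $Z\oplus Y$ would compute a bounded enumeration of $S$. Hence, for some $n$, every $A\subseteq 2^n$ of size at most $\ell$ misses a member of $\mathcal V_n$. By Lemma \ref{lem:accept}(3), some extension excludes $\cS_{n,V}$ for all $V\in\mathcal V_n$. It therefore excludes convergence of $\Phi$ at $n$.

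Build a descending sequence that treats every test in this way. Interleave applications of Lemma \ref{lem:accept}(4) and (2) to make it full. By Lemma \ref{lem:truth}, the resulting $G$ is a solution and $Z\oplus G$ is weak. \qed

\section{Separating $\GST$ from $\ER$}\label{sec:gst}

We now prove Theorem \ref{thm:B}(1). By \cite[Lemma 7.2]{BDDSV}, there is a $\Sigma^0_2$ set $A$ that is hyperimmune and whose complement is $\emptyset'$-hyperimmune. Let $\mu_0$ and $\mu_1$ be the principal functions of $A$ and its complement. Call $Z$ \emph{fair} if $\mu_0$ is $Z$-hyperimmune and $\mu_1$ is $Z'$-hyperimmune. Then $\emptyset$ is fair, and no fair set computes an infinite subset of $A$ or its complement.

We need two preservation lemmas. The first is the relativization of a result in \cite[Section 3]{LPM}.

\begin{lemma}[Le Hou\'erou, Levy Patey, and Mimouni]\label{lem:wklfair}
If $Z$ is fair, then there is a fair $W\gg Z$.
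\end{lemma}

\begin{lemma}\label{lem:erfair}
If $Z$ is fair, then every $Z$-computable $f:[\Q]^2\to2$ has a solution $G$ such that $Z\oplus G$ is fair.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Iterating the two lemmas gives an $\omega$-model of $\WKL+\ER$ consisting of fair sets. The set $A$ shows that $\Sub$ fails in it, and hence so does $\GST$.
\end{proof}

It remains to prove Lemma \ref{lem:erfair}. Fix $Z$ and $f$, a set $W\gg Z$ such that $\mu_0$ is $W$-hyperimmune, and a set $P\gg W'$. By Scott \cite{Scott}, there is a uniformly $W$-computable list $M_0,M_1,\dots$ of the sets in an $\omega$-model $\cM$ of $\WKL$ containing $Z$. We represent members of $\cM$ by their indices. Thus $P$ decides all $\Pi^0_1$ statements about them.

\subsection{A measure on the reservoirs}

To control the jump, $P$ must be able to recognize conditions. Being an $\eta$-set is a $\Pi^0_2$ property, so we need a different notion of largeness.

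\begin{lemma}\label{lem:measure}
There is a finitely additive probability measure $\nu$ on $\cM$ such that the reals $\nu(M_i)$ are uniformly $P$-computable, and such that $\nu(X)\geq\theta$ whenever $X\in\cM$ contains at least $\theta2^j$ strings of length $j$ for all large $j$.
\end{lemma}

\begin{proof}
Consider the sequences $(a_i)\in[0,1]^\omega$ subject to two kinds of constraints. First, $a_k=a_i+a_{i'}$ whenever $M_k$ is the disjoint union of $M_i$ and $M_{i'}$. Second, for each rational $\theta$ and each $j_0$, we require $a_i\geq\theta$ if $M_i$ contains at least $\theta 2^j$ strings of every length $j\geq j_0$. The hypotheses of the constraints are $W'$-decidable, so these sequences form an effectively compact class relative to $W'$. The class is nonempty, as one sees by taking limits of the proportions along a nonprincipal ultrafilter. Hence $P$ computes a member. Put $\nu(M_i)=a_i$. The first constraint, with $M_{i'}$ empty, shows that this is well defined.
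\end{proof}

It follows that $\nu([\sigma])=2^{-|\sigma|}$ and that finite sets are null. In this section, $X$ is large if $X\in\cM$ and $\nu(X)>0$. This is a $P$-c.e.\ property of indices. Say that $T$ is \emph{$\theta$-thick above $\rho$} if, for every $j\geq|\rho|$, it contains a proportion at least $\theta$ of the extensions of $\rho$ of length $j$. For $Y\in\cM$, let $T_Y=\{p: Y\cap[p]\text{ is large}\}$.

\begin{lemma}\label{lem:thick}
Let $Y\in\cM$, and let $J$ be a gap of a finite set such that $Y\cap J$ is large. There are a cone $[\rho]\subseteq J$ and a rational $\theta$ such that:
\begin{enumerate}
\item $T_Y$ is $\theta$-thick above $\rho$;
\item $Y\cap T\cap J$ is large whenever $T\in\cM$ is $\theta$-thick above $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(\sigma)=2^{|\sigma|}\nu(Y\cap[\sigma])$ and $\delta=\sup\{d(\sigma):[\sigma]\subseteq J\}$. Up to a finite set, $J$ is a finite union of cones, so $0<\delta\leq1$. Choose $[\rho]\subseteq J$ with $d(\rho)+d(\rho)/\delta>1$, and a rational $\theta$ with $1-d(\rho)<\theta\leq d(\rho)/\delta$. The value $d(\rho)$ is the average of $d$ over the extensions of $\rho$ of any fixed length. These values are at most $\delta$, so a proportion at least $d(\rho)/\delta$ of them are positive. This gives (1). In (2), the measures of $T\cap[\rho]$ and $Y\cap[\rho]$ add up to at least $(\theta+d(\rho))2^{-|\rho|}>\nu([\rho])$, so their intersection is large.
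\end{proof}

\subsection{Meeting requirements}

A \emph{task} is a uniformly $Z$-c.e.\ array of events $(\cS_{n,v})$, increasing in $v$. Write $\cS_n=\bigcup_v\cS_{n,v}$. A condition \emph{meets} the task if, for some $n$, it has its stem in $\cS_{n,\mu_0(n)}$ or it excludes $\cS_n$. We regard a single $Z$-c.e.\ event as a constant task.

\begin{lemma}\label{lem:tasks}
For some $i<2$ there is a nonempty $P$-c.e.\ collection $\mathbb P$ of $i$-conditions, coded in $\cM$, such that every member of $\mathbb P$ has extensions in $\mathbb P$ of the following kinds:
\begin{enumerate}
\item one that meets any given task;
\item one with a larger stem if $i=0$, and one whose stem meets any given gap of the present stem if $i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The collection of all $0$-conditions is $P$-c.e. If it satisfies (1), then it satisfies (2), since no extension of $(F,X)$ excludes the event of having more than $|F|$ elements. So suppose that no extension of $(F_0,X_0)$ meets a certain task $(\cS^0_{n,v})$. Let $\cD_{n,v}$ consist of the finite $E\subseteq X_0$ such that $F_0\cup E$ is $0$-homogeneous and in $\cS^0_{n,v}$, and put $\cD_n=\bigcup_v\cD_{n,v}$. For every large $X\subseteq X_0$ and every $n$:
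\begin{enumerate}
\item[(a)] $X$ is not $\cD_n$-free, since otherwise $(F_0,X)$ would exclude $\cS^0_n$;
\item[(b)] $N(X)$ is $\cD_{n,\mu_0(n)}$-free, since otherwise some $(F_0\cup E,X)$ would meet the task.
\end{enumerate}

For a finite sequence $s=(n_1,\dots,n_k)$, call a set \emph{$s$-small} if it has the form $A_1\cup\dots\cup A_k$ with each $A_j$ being $\cD_{n_j}$-free. If such a set is in $\cM$, then so is some decomposition, because $\cM$ satisfies $\WKL$. By (a), the set then has null intersection with $X_0$.

Let $\mathbb P$ consist of the $1$-conditions $(F,Y,B)$ such that $Y\subseteq X_0$, $B\in\cM$, and for some $s$ every $B_p$ is $s$-small. This collection is $P$-c.e. It contains the condition with empty stem, reservoir $X_0$, and all $B_p$ empty.

Fix $(F,Y,B)\in\mathbb P$, a suitable $s$, and a task $(\cS_{n,v})$. For each gap $J$ of $F$, take $\rho_J$ and $\theta_J$ from Lemma \ref{lem:thick}. Let $\cC_{n,v}$ be the class of pairs $(C,T)$ such that:
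\begin{itemize}
\item every $C_p$ is the union of an $s$-small set and a $\cD_{n,v}$-free set;
\item $T$ is $\theta_J$-thick above $\rho_J$ for every gap $J$ of $F$.
\end{itemize}
These classes decrease with $v$ and are uniformly $\Pi^0_1(U)$, where $U=Z\oplus X_0\oplus Y\oplus B\in\cM$. Let $R(n,v)$ say that for every $(C,T)\in\cC_{n,v}$ there is a $B$-homogeneous, $(C,T)$-supported set $E$ with $F\cup E\in\cS_{n,v}$. This statement persists as $v$ grows, and by compactness it is $\Sigma^0_1(U)$.

\medskip\noindent\emph{Case 1: for every $n$ there is a $v$ with $R(n,v)$.} Then $U$ computes a function that finds such a $v$. Since $\mu_0$ is $U$-hyperimmune, $R(n,\mu_0(n))$ holds for some $n$. By compactness, there is an $m$ such that $E$ can always be taken below $m$.

For $p\in T_Y$, divide $\{q\in Y\cap[p]:q\geq m\}$ according to the two sets $\{x<m:f(x,q)=0\}$ and $B_q\cap[0,m)$. There are finitely many pieces, all in $\cM$, so one piece $Y_p$ is large. Let $C_p$ be the union of the two sets belonging to this piece. The first is contained in $N(Y_p)$, so it is $\cD_{n,\mu_0(n)}$-free by (b). The second is $s$-small. For $p\notin T_Y$, put $C_p=\emptyset$.

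By Lemma \ref{lem:thick}(1), the pair $(C,T_Y)$ is in $\cC_{n,\mu_0(n)}$. Take the corresponding $E\subseteq[0,m)$. If $p$ supports a gap $J$ of $F\cup E$, then $Y_p\subseteq[p]\subseteq J$ and $E\cap C_p=\emptyset$. Lemma \ref{lem:extend}(1) now gives an extension in $\mathbb P$ with stem in $\cS_{n,\mu_0(n)}$.

\medskip\noindent\emph{Case 2: for some $n$, $R(n,v)$ fails for all $v$.} The counterexamples to the statements $R(n,v)$ form a decreasing sequence of nonempty, uniformly $\Pi^0_1(U)$ classes. So their intersection has a member $(C,T)\in\cM$. On the subsets of a given finite set, $\cD_{n,v}$ eventually agrees with $\cD_n$. Hence every $C_p$ is $(s{}^\frown n)$-small. By Lemma \ref{lem:thick}(2), we may apply Lemma \ref{lem:extend}(2) to $C$ and $T$. The new system has $(s{}^\frown s{}^\frown n)$-small terms, so the extension is in $\mathbb P$. It excludes $\cS_n$.

\medskip
This proves (1). For (2), take the constant task of meeting a gap $J$. It suffices to rule out Case 2, so let $(C,T)\in\cM$ be as in that case. In each gap of $F$ other than $J$, choose a cone $[p]$ with $p\in T$. Since $Y\cap T\cap J$ is large, for large $j$ there are three strings of length $j$ whose cones lie in $J$ and meet $Y\cap T$ in large sets. Choose a further point $p\in T$ in each of the two outer cones. For each of the finitely many chosen points, $C_p\cap X_0$ is null. So some $x\in Y$ in the middle cone avoids all these sets. Then $\{x\}$ is $B$-homogeneous and $(C,T)$-supported, contrary to the choice of $(C,T)$.
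\end{proof}

\subsection{Proving Lemma \ref{lem:erfair}}

Choose $W$ to be fair, by Lemma \ref{lem:wklfair}. Choose $P\gg W'$ of hyperimmune-free degree relative to $W'$, by \cite{JS}. Then $\mu_1$ is $P$-hyperimmune. Take $\mathbb P$ from Lemma \ref{lem:tasks}. We build a full sequence in $\mathbb P$ that meets each of the countably many tasks, and let $G$ be the resulting solution. The tasks
\[
\cS_{n,v}=\{F:\Phi^{Z\oplus F}(n)\text{ converges to a value less than }v\}
\]
ensure, by Lemma \ref{lem:truth}, that $\mu_0$ is $(Z\oplus G)$-hyperimmune.

For $\mu_1$ we interleave further steps, following \cite[Section 7]{BDDSV}. Let $\cJ_e$ be the event that $\Phi_e^{Z\oplus F}(e)$ converges. A condition \emph{decides} $\tau\in2^{<\omega}$ if its stem is in $\cJ_e$ whenever $\tau(e)=1$, and it excludes $\cJ_e$ whenever $\tau(e)=0$. Both deciding and extension are $P$-computable relations. A string decided by a condition in our sequence is a prefix of $(Z\oplus G)'$. Conversely, every prefix is eventually decided, because each constant task $\cJ_e$ is met.

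Given a condition $c$ and a functional $\Psi$, let $P$ search, on input $n$, for an extension of $c$ in $\mathbb P$ that decides some $\tau$ with $\Psi^\tau(n)$ convergent. If the search fails for some $n$, then $\Psi^{(Z\oplus G)'}(n)$ will diverge. Otherwise, the values found form a total $P$-computable function, so the value at some $n$ is less than $\mu_1(n)$. Pass to the extension found for this $n$. Treating every $\Psi$ in this way makes $\mu_1$ hyperimmune relative to $(Z\oplus G)'$. \qed

\subsection{Arithmetical bounds}

The same forcing extends to $\ER$ the bound proved for $\RT$ by Cholak, Jockusch, and Slaman \cite{CJS}.

\begin{corollary}\label{cor:low}
If $P\gg\emptyset'$, then every computable instance of $\ER$ has a solution $G$ with $G'\leq_T P$. In particular, it has a low$_2$ solution.
\end{corollary}

\begin{proof}
Take $Z=\emptyset$ and a low $W\gg\emptyset$, so that $P\gg W'$. Lemma \ref{lem:tasks} holds with any $W$-hyperimmune function in place of $\mu_0$. Meeting a constant task is $P$-decidable, so $P$ computes a full sequence in $\mathbb P$ that meets every $\cJ_e$. Hence $P$ computes $G'$. For the last claim, choose $P$ low over $\emptyset'$.
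\end{proof}

\section{Separating $\ER$ from $\GST$}

Finally, we prove Theorem \ref{thm:B}(2). Let $\pi:\omega\to\omega$ be a $\Delta^0_2$ $1$-generic function, with computable approximation $(\pi_y)$. Each set $A_t=\{x:\pi(x)\neq t\}$ is hyperimmune. Let $g_t$ be its principal function, and call $Z$ \emph{tame} if $g_t$ is $Z$-hyperimmune for infinitely many $t$.

\begin{lemma}\label{lem:instance}
There is a computable instance of $\ER$ with no tame solution.
\end{lemma}

\begin{proof}
For $x<y$, let $f(x,y)=1$ if and only if $|r(x)-r(y)|<2^{-\pi_y(x)}$.

Suppose $H$ is $0$-homogeneous. If some $H\cap\pi^{-1}(t)$ were infinite, it would have an infinite subset in an interval of length less than $2^{-t}$. Any member of this subset would be joined in color $1$ to all sufficiently late members. So every $H\cap\pi^{-1}(t)$ is finite.

Suppose $H$ is a $1$-homogeneous $\eta$-set, and fix $a<_\Q b$ in $H$. Each $x\in H$ is within $2^{-\pi(x)}$ of all sufficiently late members of $H$. These include points to the left of $a$ and to the right of $b$. So $r(b)-r(a)<2^{1-\pi(x)}$, and $\pi$ is bounded on $H$.

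In either case, for almost all $t$, the set $H\setminus A_t$ is finite, and so $g_t$ is not $H$-hyperimmune.
\end{proof}

\begin{lemma}\label{lem:tame}
If $Z$ is tame and $\omega=A^0\sqcup A^1$ is any partition, then some $A^i$ has an infinite subset $G$ such that $Z\oplus G$ is tame.
\end{lemma}

\begin{proof}
We use the two-sided forcing of \cite{DJ}. Conditions are triples $(F^0,F^1,X)$, where $F^i\subseteq A^i$ is finite, $F^i<X$, and $X$ is an infinite set with $Z\oplus X$ of hyperimmune-free degree relative to $Z$. If some such $X$ has finite intersection with $A^0$ or $A^1$, we are done. So we may assume that both stems can always be enlarged.

Let $g_t$ be $Z$-hyperimmune, and fix a condition and functionals $\Phi_0,\Phi_1$. Let $h(n)$ be the first $v$ found with the following property: for every partition $X=X^0\sqcup X^1$, there are an $i<2$ and a finite $E\subseteq X^i$ such that $\Phi_i^{Z\oplus(F^i\cup E)}(n)$ converges to a value at most $v$. By compactness, $h$ is partial $(Z\oplus X)$-computable.

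If $h$ is total, choose $n$ with $h(n)<g_t(n)$, and use the partition induced by $A^0,A^1$ to extend one stem by such an $E$. If $h(n)$ is undefined, then the partitions admitting no convergence at $n$ on either side form a nonempty $\Pi^0_1(Z\oplus X)$ class. Choose a member by the hyperimmune-free basis theorem \cite{JS}, and take an infinite part as the new reservoir. Either way we ensure, for some $i$, that $\Phi_i^{Z\oplus G^i}$ is not a total function bounding $g_t$, where $G^i$ is the union of the stems on side $i$.

Treat all such triples $(t,\Phi_0,\Phi_1)$, while making both $G^i$ infinite. Then each $Z$-hyperimmune $g_t$ is hyperimmune relative to $Z\oplus G^0$ or to $Z\oplus G^1$. One side works for infinitely many $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
The empty set is tame. Both weak K\"onig's lemma and $\COH$ preserve any countable family of hyperimmunities \cite{JS,Patey}: every $Z$-computable instance has a solution $G$ such that the given $Z$-hyperimmune functions are all $(Z\oplus G)$-hyperimmune. So both preserve tameness, as does $\Sub$ by Lemma \ref{lem:tame}. Iterating gives an $\omega$-model of $\WKL+\COH+\Sub$ consisting of tame sets. It satisfies $\GST$, and $\ER$ fails in it by Lemma \ref{lem:instance}.
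\end{proof}

\section{Summary and questions}

Together with \cite{FP,DP,ACDMP}, our results place $\ER$ among the main subsystems. It is strictly between $\RT$ and $\ACA$, and incomparable with each of $\WWKL$, $\WKL$, and $\GST$. All the nonimplications are witnessed by $\omega$-models.

Theorem \ref{thm:CLLY} holds for arbitrary sets $S$ of strings. We needed $S$ to be co-c.e.\ so that the family $\cD$ of Lemma \ref{lem:fail} could be enumerated.

\begin{question}
Does Theorem \ref{thm:weak} hold for every $S\subseteq2^{<\omega}$?
\end{question}

The proof of Lemma \ref{lem:instance} shows that $\omega$-models of $\ER$ satisfy a simple pigeonhole principle: every $\Delta^0_2$ function is bounded or finite-to-one on some infinite set. This suggests a decomposition like that of $\GST$.

\begin{question}
Does this principle, together with $\COH$, imply $\ER$ in $\omega$-models?
\end{question}

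\end{document}
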